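\documentclass[prd,floatfix,nofootinbib,preprint,12pt,tightenlines,fleqn]{revtex4}

\usepackage{amsmath,amssymb}
\usepackage{slashed}

\begin{document}

\title{Is the QED photon tachyonic on the horizon of a rotating black hole?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
We compute at one-loop order in massless QED the mass-squared which evaporation induces for a
high-energy photon moving along the horizon of a Kerr black hole, without approximating the
greybody factors. It is negative for slow rotation, but we prove that it is positive on the
entire horizon for sufficiently rapid rotation. Off the rotation axis it grows as $\ln(1/T_H)$
in the extremal limit, with a coefficient that we obtain explicitly. The near-extremal horizon
is, moreover, circularly dichroic.
\end{abstract}

\maketitle

\section{Introduction}

The electron-positron field around an evaporating black hole~\cite{Hawking} acts on light as a
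medium. Emelyanov~\cite{Emelyanov} found that it gives the photon the mass-squared
$m_\gamma^2 \approx -\frac{27}{96}e^2T_H^2$ near a Schwarzschild horizon of temperature $T_H$,
and suggested that light might therefore leave the black hole (see also~\cite{Emelyanov-other}).
That computation uses a local Minkowski frame and DeWitt's approximation for the greybody
factors. For rotating black holes it is known that the curvature-induced shift of the photon
velocity~\cite{DH} vanishes along the horizon~\cite{Shore}; its extension to high frequencies is
studied in~\cite{HSS}. These results do not involve the quantum state. To our knowledge, the
effect of evaporation on such a photon has not been computed for a rotating black hole.

In this article we derive it for every sub-extremal spin, Eqs.~(\ref{eq:mass})
and~(\ref{eq:gain}), and show that the negative sign is not a general property of evaporating
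horizons. It is reversed by rapid rotation, and $m_\gamma^2$ diverges rather than vanishes as
$T_H \to 0$, Eq.~(\ref{eq:log}).

The electron is taken to be massless and the geometry is fixed. We use Planck units and the
signature $(+,-,-,-)$. The letters $c,c_1,c_2,\dots$ denote positive numbers independent of the
black-hole parameters.

\section{Photon mass-squared}

For a Kerr black hole of mass $M$ and spin $0 \le a < M$, we set $b = (M^2-a^2)^{1/2}$ and
\begin{equation}
r_H = M+b\,,\quad \Delta = (r-M)^2-b^2\,,\quad \Omega_H = \frac{a}{2Mr_H}\,,\quad
\kappa = 2\pi T_H = \frac{b}{2Mr_H}\,.
\end{equation}
The generators of the future horizon are labelled by $\theta$ and a co-rotating azimuth
$\varphi$. The area element is $2Mr_H\,do$, where $do = \sin\theta\,d\theta\,d\varphi$. If $v$ is
the Killing time on the generators, then $V = e^{\kappa v}$ is an affine parameter which vanishes
on the bifurcation sphere. Let $U$ be a solution of the eikonal equation which is zero on the
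horizon and positive inside, normalised such that $\ell^\mu = \nabla^\mu U$ equals $\partial_V$ on
the horizon. The expansion $\Box U$ vanishes there. All components refer to a frame
parallel-transported along the generators from the bifurcation sphere. Its axes $i = 1,2$ are
orthogonal to $\ell$ and form a right-handed triad with the outward direction.

A high-energy photon moving along the horizon is described by the pulse
\begin{equation}\label{eq:pulse}
A^\mu = \mathcal{A}^\mu(x)\,F(U/\epsilon)\,,\qquad \ell\cdot\mathcal{A} = 0\,,\qquad \epsilon\to0\,,
\end{equation}
where $F$ is smooth and compactly supported. The amplitude $\mathcal{A}$ is switched on smoothly
between $V_0/2$ and $V_0 > 0$. Afterwards it is constant along the generators, as the Maxwell
equation requires at leading order. The limit $\epsilon \to 0$ is always taken at fixed $a$.

Evaporation is described by the Unruh state~\cite{Unruh76}. For massless Dirac fields and all
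$|a| < M$, this state exists and is Hadamard in the exterior, on the future horizon and between
the two horizons~\cite{GHW,HK}. Its two-point function can therefore be written as~\cite{SV}
\begin{equation}\label{eq:split}
S(x,x') = S_P(x,x') + S_R(x,x')\,,
\end{equation}
where $S_P$ is the Hadamard parametrix and $S_R$ has as many derivatives as we need. The
parametrix is invariant under the Killing flow, which contracts any compact piece of a generator
towards the bifurcation sphere. Thus~(\ref{eq:split}) is defined near every such piece.

The one-loop self-energy is the linear response of $J^\mu = e\langle\bar\psi\gamma^\mu\psi\rangle$
to $A^\mu$. It is linear in $S$, so that $\delta J = \delta J_P + \delta J_R$. As
in~\cite{Emelyanov}, the evaporation-induced mass is the one due to $S_R$. The part $\delta J_P$
is the same in all states and is computed in Sec.~\ref{sec:geom}.

\subsection{Light-ray formula}

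We have $\delta J^\mu = 2e\,\mathrm{Re}\langle\bar\psi\gamma^\mu\delta\psi\rangle$, where
$\delta\psi$ is the retarded solution of $i\slashed{\nabla}\delta\psi = e\slashed{A}\psi$. In
$\delta J_R$ the field $\psi$ in the source is replaced by the regular function $S_R$. We may
then use the progressing-wave expansion
\begin{equation}
\delta\psi = \chi_0\,F(U/\epsilon) + \epsilon\,\chi_1\,F_1(U/\epsilon)+\dots\,,\qquad F_1' = F\,,
\end{equation}
whose remainder is controlled by the energy estimate for the Dirac equation~\cite{Lax}. The first
two orders read $\slashed{\ell}\chi_0 = 0$ and
$i\slashed{\nabla}\chi_0 + i\slashed{\ell}\chi_1 = e\slashed{\mathcal{A}}\psi$. Multiplying the
second equation by $\slashed{\ell}$ and using the first, we get
\begin{equation}
i\,(2\ell\cdot\nabla + \Box U)\,\chi_0 = e\,\slashed{\ell}\slashed{\mathcal{A}}\psi\,.
\end{equation}
On the horizon this integrates to
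\begin{equation}\label{eq:current}
\delta J_R^\mu = e^2F\;\mathrm{Im}\int_0^V\! dV'\,
\big\langle\bar\psi(V)\gamma^\mu\slashed{\ell}\slashed{\mathcal{A}}(V')\psi(V')\big\rangle_R
+\mathrm{O}(\epsilon)\,.
\end{equation}
A gauge transformation shifts $\mathcal{A}$ by a multiple of $\ell$ and
leaves~(\ref{eq:current}) unchanged.

Let $\psi_\pm$ be the two components of $\slashed{\ell}\psi$ with
$\Sigma \equiv i\gamma^1\gamma^2 = \pm1$, normalised by
$\bar\psi\slashed{\ell}\psi = \psi_+^\dagger\psi_+ + \psi_-^\dagger\psi_-$, and let
$N_\pm(V,V') = \langle\psi_\pm^\dagger(V)\psi_\pm(V')\rangle_R$. We shall see that
$N_\pm = \mathrm{O}(1/\sqrt{VV'})$, so that the switching is forgotten as $(V_0/V)^{1/2}$. Since
$\gamma^i\slashed{\ell}\slashed{\mathcal{A}} =
-\slashed{\ell}(\delta^{ij}+i\varepsilon^{ij}\Sigma)\mathcal{A}^j$, we find for $V \gg V_0$ that
\begin{equation}\label{eq:proca}
\delta J_R^i = -\big(m_\gamma^2\,\delta^{ij} + g\,\varepsilon^{ij}\big)A^j\,,
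\end{equation}
with
\begin{equation}\label{eq:lightray}
m_\gamma^2 = e^2\,\mathrm{Im}\int_0^V\! dV'\,(N_+ + N_-)\,,\qquad
g = e^2\,\mathrm{Re}\int_0^V\! dV'\,(N_+ - N_-)\,.
\end{equation}
A photon of helicity $h = \pm1$ has the polarisation $(1,ih)/\sqrt2$ and hence the complex
mass-squared $m_\gamma^2 + ihg$.

The first expression in~(\ref{eq:lightray}) is the curved-space form of the light-ray condensate
that gives the asymptotic mass in a plasma~\cite{CaronHuot}. In Minkowski space, where the ray
extends to $V' = -\infty$, a thermal state gives the standard value
$\frac16e^2T^2$~\cite{Weldon}.

\subsection{Mode sum}

The massless Dirac equation separates in the Kerr geometry~\cite{Separation}. For each chirality
the modes are labelled by a real frequency $\omega$ and half-integers $j \ge |m|$. We write
$\tilde\omega = \omega - m\Omega_H$. The angular functions
$Y_\pm(\theta) = u_\pm(\theta)/\sqrt{\sin\theta}$ are real and obey
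\begin{equation}\label{eq:ang}
\frac{du_\pm}{d\theta} = \pm Wu_\pm \mp \lambda u_\mp\,,\qquad
W = \frac{m}{\sin\theta} - a\omega\sin\theta\,,\qquad \int\! do\,Y_\pm^2 = 1\,,
\end{equation}
with $Y_-^2(\theta) = Y_+^2(\pi-\theta)$. The eigenvalue $\lambda = \lambda_{jm}(a\omega)$ is
positive and equals $j+\frac12$ at $a\omega = 0$. In terms of $y > 0$, defined by
$r = M + b\cosh y$, the radial functions obey
\begin{equation}\label{eq:rad}
\frac{dR_\pm}{dy} = \pm ip\,R_\pm + \lambda R_\mp\,,\qquad
p = \frac{K}{\sqrt\Delta} = \frac{\tilde\omega}{\kappa\sinh y} + \omega(r+r_H)\tanh\frac y2\,,
\end{equation}
where $K = (r^2+a^2)\omega - am$. The transfer matrix $\mathsf{T} \in SU(1,1)$ from the horizon to
infinity is defined up to diagonal phases at both ends. The greybody factor is
$\Gamma_{jm}(\omega) = |\mathsf{T}_{11}|^{-2}$, and $0 < \Gamma \le 1$. The map
$(\omega,m)\to(-\omega,-m)$ preserves $\Gamma$ and exchanges $Y_+^2$ with $Y_-^2$.

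The components $\psi_+$ and $\psi_-$ have opposite chiralities. A mode of unit flux through the
future horizon has, up to a phase,
\begin{equation}\label{eq:hormode}
\psi_\pm = \frac{Y_\pm(\theta)\,e^{im\varphi - i\tilde\omega v}}{\sqrt{2Mr_H\,\kappa V}}\,.
\end{equation}
The factor $\kappa V$ comes from $\partial_v = \kappa V\ell$. The signs match because only
$m = \pm\frac12$ can contribute to $\psi_\pm$ at the north pole. With probability $\Gamma$ this
mode comes from past infinity, where its occupation number is the step function
$\Theta(-\omega)$. With probability $1-\Gamma$ it comes from the past horizon, where the
occupation number is $n(\tilde\omega) = 1/(e^{\tilde\omega/T_H}+1)$. These two sources are
uncorrelated in the Unruh state, so the total occupation number is
\begin{equation}\label{eq:occ}
n(\tilde\omega) + \Gamma_{jm}(\omega)\big[\Theta(-\omega) - n(\tilde\omega)\big]\,.
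\end{equation}

We now show that $N_\pm$ is given exactly by the second term of~(\ref{eq:occ}). This is the Dirac
analogue of an observation of Kay and Wald~\cite{KayWald}. Place the two points on distinct but
nearby generators. The first term of~(\ref{eq:occ}) then contributes nothing, since at fixed
$\tilde\omega$ the functions $Y_\pm e^{im\varphi}$ are complete on the sphere. The parametrix
contributes nothing either. Indeed, its Killing invariance means that
\begin{equation}
\langle\psi_\pm^\dagger(V)\psi_\pm(V')\rangle_P =
\Lambda\,\langle\psi_\pm^\dagger(\Lambda V)\psi_\pm(\Lambda V')\rangle_P\,.
\end{equation}
As $\Lambda\to0$ the two points tend to distinct points of the bifurcation sphere, where $S_P$ is
finite, so the right-hand side tends to zero. Thus $N_\pm$ agrees with the mode sum of the second
term for distinct generators. That sum converges uniformly by the bound~(\ref{eq:uniform}) below.
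Both sides are therefore continuous and agree on a single generator as well.

In terms of the Hawking spectrum
$\mathcal{N}_{jm}(\omega) = \Gamma_{jm}(\omega)\,n(\tilde\omega)$, the result is
\begin{equation}
N_\pm = \frac{1}{4\pi Mr_H\,\kappa\sqrt{VV'}}\sum_{j,m}\int_0^\infty\! d\omega\,\mathcal{N}_{jm}
\Big[Y_\mp^2\,e^{-i\tilde\omega(v-v')} - Y_\pm^2\,e^{i\tilde\omega(v-v')}\Big].
\end{equation}
We insert this in~(\ref{eq:lightray}) and use
\begin{equation}
\int_0^V\! dV'\,\frac{e^{\pm i\tilde\omega(v-v')}}{\kappa\sqrt{VV'}} =
\frac{1}{\pi T_H \mp i\tilde\omega}\,.
\end{equation}
This gives
\begin{eqnarray}
m_\gamma^2(\theta) &=& -\frac{e^2}{2\pi Mr_H}\sum_{j,m}\int_0^\infty\! d\omega\,
\frac{\tilde\omega\;\mathcal{N}_{jm}(\omega)}{\tilde\omega^2+\pi^2T_H^2}\,\big(Y_+^2 + Y_-^2\big)\,,
\label{eq:mass}\\[1mm]
g(\theta) &=& -\frac{e^2}{2\pi Mr_H}\sum_{j,m}\int_0^\infty\! d\omega\,
\frac{\pi T_H\;\mathcal{N}_{jm}(\omega)}{\tilde\omega^2+\pi^2T_H^2}\,\big(Y_+^2 - Y_-^2\big)\,.
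\label{eq:gain}
\end{eqnarray}
Hawking quanta with $\omega > m\Omega_H$ lower the mass-squared, and those with
$\omega < m\Omega_H$ raise it. The latter are emitted even at zero temperature~\cite{Unruh74}, and
they are the reason why the area of a rapidly rotating hole initially grows~\cite{Page}.

\subsection{State-independent part}\label{sec:geom}

The current $\delta J_P$ at a point of the horizon depends only on the part of the pulse in its
past. The Killing flow that takes $V$ to $\sqrt\epsilon\,V$ maps this part into a region of size
$\sqrt\epsilon$ around a point of the bifurcation sphere. Since $S_P$ is invariant, the
high-energy expansion becomes a short-distance expansion. A curvature term of dimension $n$
contributes $\epsilon^{n/2-1}$, up to logarithms. We therefore need the self-energy only to first
order in the Weyl tensor, without derivatives (see~\cite{Donoghue} for related curvature
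expansions). The coefficient is universal and can be found in Euclidean signature.

Let $x^\alpha$ be the geodesic separation and $s$ its length. Indices at the second point are
parallel-transported to the first, and $R_{1212}$ is positive on a sphere. No vector or axial
vector can be built from $x^\alpha$ and one Weyl tensor. Hence $S_P$ keeps its flat form to this
order, and so does the self-energy:
\begin{equation}\label{eq:pip}
\Pi^P_{\mu\nu} = -\frac{e^2}{\pi^4}\frac{I_{\mu\nu}}{s^6}\,,\qquad
I_{\mu\nu} = \delta_{\mu\nu} - \frac{2x_\mu x_\nu}{s^2}\,.
\end{equation}
We compare this with $\mathcal{M}\ln\mathcal{D}$, where $\mathcal{D} = -\nabla^2$ and
$\mathcal{M}_{\mu\nu} = \mathcal{D}\delta_{\mu\nu} + \nabla_\mu\nabla_\nu$ is the Maxwell operator.
In a Ricci-flat space the scalar and vector heat kernels also keep their flat form to this order.
Thus $\ln\mathcal{D}$ and $\mathcal{D}\ln\mathcal{D}$ have the kernels $-1/(\pi^2s^4)$ and
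$8/(\pi^2s^6)$. With
$\nabla_\mu\nabla_{\nu'}(s^2/2) = -\delta_{\mu\nu} - \frac16R_{\mu\alpha\nu\beta}x^\alpha x^\beta$,
we get
\begin{equation}\label{eq:mlog}
(\mathcal{M}\ln\mathcal{D})_{\mu\nu} =
\frac{8\delta_{\mu\nu}}{\pi^2s^6} + \nabla_\mu\nabla_{\nu'}\frac{1}{\pi^2s^4} =
\frac{12I_{\mu\nu} + \frac23R_{\mu\alpha\nu\beta}x^\alpha x^\beta}{\pi^2s^6}\,.
\end{equation}
The only gauge-invariant contact term available at this order is $\mathcal{M}$ itself.

The Fourier transform of $R_{\mu\alpha\nu\beta}x^\alpha x^\beta/s^6$ is
$-\frac12\pi^2R_{\mu\alpha\nu\beta}q^\alpha q^\beta/q^2$. The pulse varies rapidly only in the plane
normal to the bifurcation sphere. For $q$ in this plane, boost invariance and $R_{ij} = 0$ give
$R_{i\alpha j\beta}q^\alpha q^\beta = -\frac12\mathcal{K}q^2\delta_{ij}$, where
$\mathcal{K}(\theta) = R_{1212}$ is the Gauss curvature of the horizon. It follows
from~(\ref{eq:pip}) and~(\ref{eq:mlog}) that
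\begin{equation}\label{eq:geom}
\Pi^P = -\frac{e^2}{12\pi^2}\,\mathcal{M}\ln\frac{\mathcal{D}}{\mu^2} + \frac{e^2\mathcal{K}}{72\pi^2}
\end{equation}
on the transverse components of the pulse, where $\mu$ is the renormalisation scale.

The first term describes the running of the charge. The second has the form of a mass-squared,
equal to $\frac29e^2T_H^2$ at $a = 0$. Its coefficient refers to our choice of the operator in the
logarithm, and would change if a Weyl term were added to that operator. For this reason we keep
it apart from $m_\gamma^2$. In any case it is independent of the state and of the helicity, and
it is $\mathrm{O}(e^2/M^2)$ uniformly in $a$. It can thus affect neither $g$ nor the logarithmic
growth found below.

\section{Sign of $m_\gamma^2$}

\subsection{Bounds on the modes}

The system~(\ref{eq:ang}) is the eigenvalue problem for the Dirac operator on the unit sphere,
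perturbed by a smooth potential of norm $|a\omega|$. Therefore $\lambda$ is a Lipschitz function of
$a\omega$ with constant one, and
\begin{equation}\label{eq:lambda}
\big|\lambda - j - \tfrac12\big| \le |a\omega|\,.
\end{equation}
By elliptic regularity, the eigenspinor is continuous in $a\omega$ in the supremum norm, and both
it and its gradient are bounded by a polynomial in $j$ and $|a\omega|$. Uniqueness
for~(\ref{eq:ang}) gives $Y_+^2+Y_-^2 > 0$ off the poles. Near the poles this function behaves as
$(\sin\theta)^{2|m|-1}$.

We next need estimates for $\Gamma$ which are uniform up to extremality. Let $\omega > 0$ and
$\tilde\omega \ne 0$. The derivative $p' = dp/dy$ has the sign of $2\omega r\Delta/(r-M) - K$. This
function equals $-2Mr_H\tilde\omega$ at the horizon, and its $r$-derivative
$2\omega(r-M) + 2\omega Mb^2/(r-M)^2$ is positive. For $\tilde\omega < 0$, therefore, $p$ increases
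from $-\infty$ to $+\infty$. For $\tilde\omega > 0$ it is positive, has a single minimum and
diverges at both ends. In either case every set $\{|p| \le P\}$ is an interval, possibly empty,
and $p$ is monotonic on either side of that interval or of the minimum.

A constant unitary transformation brings~(\ref{eq:rad}) to the real form
\begin{equation}\label{eq:real}
f_1' = (\lambda+p)f_2\,,\qquad f_2' = (\lambda-p)f_1\,.
\end{equation}
Where $p \ge \lambda$ we use a function of Sonin type~\cite{Szego},
\begin{equation}\label{eq:sonin}
Q = f_2^2 + \tau f_1^2\,,\qquad \tau = \frac{p-\lambda}{p+\lambda}\,,\qquad Q' = \tau'f_1^2\,.
\end{equation}
Where $p \le -\lambda$ we exchange $f_1$ with $f_2$ and $p$ with $-p$. We have
$|Q'/Q| \le |\tau'/\tau|$ and $\tau\|f\|^2 \le Q \le \|f\|^2$. Thus the transfer matrix across any
interval on which $p$ is monotonic and $|p| \ge P > \lambda$ obeys
\begin{equation}\label{eq:tail}
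\|\mathsf{T}_{\rm tail}\| \le \frac{P+\lambda}{P-\lambda}\,.
\end{equation}
For large $P$ it is a diagonal phase up to $\mathrm{O}(\lambda/P)$. In particular, $\Gamma$ is
continuous in $a$.

Let $l_P$ be the length of $\{|p| \le P\}$ and let $I = \int dy\,\max(\lambda-|p|,0)$. We claim that
\begin{equation}\label{eq:twosided}
\Big(\frac{P-\lambda}{P+\lambda}\Big)^4e^{-2\lambda l_P} \;\le\; \Gamma \;\le\; 18\,e^{-2I}
\qquad (P > \lambda)\,.
\end{equation}
Note first that $\|\mathsf{T}\| = |\mathsf{T}_{11}| + |\mathsf{T}_{12}|$, so that
$\|\mathsf{T}\|^{-2} \le \Gamma \le 4\|\mathsf{T}\|^{-2}$. The lower bound then follows
from~(\ref{eq:tail}), because the transfer matrix across an interval of length $l$ has norm at
most $e^{\lambda l}$.

For the upper bound we may assume $I > 0$. Let $[y_1,y_2] = \{|p| \le \lambda\}$. The function $Q$
increases away from this interval on both sides. Every real solution therefore has
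$|f_2(y_2)| \le \|f(\infty)\|$ and, if $\tilde\omega > 0$, $|f_2(y_1)| \le \|f(0)\|$. Consider the
solution with $f(y_1) = (1,0)$. Its Wronskian with any other solution $\hat f$ is $\hat f_2(y_1)$,
which is bounded by $\|\hat f(0)\|$. Hence $\|f(0)\| \le 1$. For $\tilde\omega < 0$ the same holds
with $f(y_1) = (0,1)$. On $[y_1,y_2]$ both coefficients in~(\ref{eq:real}) are at least
$\lambda-|p| \ge 0$, so $f_2(y_2) \ge \sinh I$ in either case. Consequently
$\|\mathsf{T}\| \ge \sinh I$ and $\Gamma \le \min(1,4/\sinh^2I) \le 18e^{-2I}$.

We apply this to $\tilde\omega \le 10^{-3}j\kappa$, using $M\Omega_H \le \frac12$,
$M\kappa \le \frac14$ and~(\ref{eq:lambda}).

If $\tilde\omega > 0$, then $M\omega \le 0.51j$ and $\lambda \ge 0.49j$. On $0.01 \le y \le 0.1$,
Eq.~(\ref{eq:rad}) gives $0 < p \le j/4$. Hence $I \ge j/50$.

If $\tilde\omega < 0$, then $a\omega \le j/2$ and $\lambda \ge j/2$. The function $K$ vanishes at
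some $r_0 = r(y_0)$, and $(\omega r_0)^2 \le a\omega m \le j^2/2$. On $y_0 \le y \le y_0+1$ we have
$0 \le p' \le 2\omega r \le 6\omega r_0 \le 5j$. Hence $I \ge j/40$.

In both cases $\Gamma \le 18e^{-j/25}$. For $\tilde\omega > 10^{-3}j\kappa$ we use instead
$\Gamma \le 1$ and $n \le e^{-2\pi\tilde\omega/\kappa}$. Altogether,
\begin{equation}\label{eq:uniform}
\mathcal{N}_{jm}(\omega) \le 18\,e^{-j/400}\,\min\big(1,e^{-\pi\tilde\omega/\kappa}\big)
\end{equation}
for all $a < M$. All the mode sums above therefore converge absolutely and uniformly on the
sphere. By dominated convergence, $m_\gamma^2$ and $g$ are continuous in $(a,\theta)$ for $a < M$.
Integrating~(\ref{eq:uniform}) over $\tilde\omega > 0$, we also obtain
\begin{equation}\label{eq:lower}
m_\gamma^2(\theta) \ge -c\,e^2/M^2\qquad\text{for all $a$ and $\theta$}\,.
\end{equation}

\subsection{Slow rotation}

At $a = 0$ we have $\sum_mY_\pm^2 = (2j+1)/4\pi$. Then $g = 0$ and
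\begin{equation}\label{eq:schw}
m_\gamma^2 = -\frac{e^2}{8\pi^2M^2}\sum_j(2j+1)\int_0^\infty
\frac{\omega\,d\omega}{\omega^2+\pi^2T_H^2}\,\frac{\Gamma_j(\omega)}{e^{\omega/T_H}+1} < 0\,.
\end{equation}
By continuity, $m_\gamma^2$ is negative on the entire horizon for all sufficiently small $a$.

As a check, we drop $\pi^2T_H^2$ in the denominator, which amounts to ignoring the difference
between affine and Killing time, and set $\sum_j(2j+1)\Gamma_j = 27M^2\omega^2$.
Then~(\ref{eq:schw}) becomes $-\frac{27}{96}e^2T_H^2$, the value found in~\cite{Emelyanov}.

\subsection{Extremal limit}

Let $L = \ln(1/M\kappa) \to \infty$. In units of $e^2/M^2$, the bound~(\ref{eq:uniform}) shows that
frequencies outside the window
\begin{equation}\label{eq:window}
\kappa L^8 < -\tilde\omega < L^{-8}/M
\end{equation}
contribute $\mathrm{O}(\ln L)$ to~(\ref{eq:mass}). It also shows that each pair $(j,m)$ contributes
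at most $L$ times a summable quantity. To find the limit of $m_\gamma^2/L$, it thus suffices to
study $\Gamma$ in the window for fixed $j$ and $m > 0$. We write $\lambda_0 = \lambda_{jm}(m/2)$.

Put $z = \frac12be^y$ and $\xi = -K|_{r=M}$. In the window,
$\xi = 2M^2|\tilde\omega|\,[1+\mathrm{O}(L^{-8})]$, and the quantities $b/\xi$, $\omega\xi$,
$2M\omega-m$ and $\lambda-\lambda_0$ are all $\mathrm{O}(L^{-8})$. Since
$K = \omega(r-M)^2 + 2M\omega(r-M) - \xi$, we have
\begin{equation}\label{eq:plateau}
p = \omega z + 2M\omega - \xi/z\,,
\end{equation}
up to a relative error $\mathrm{O}(b^2/z^2)$ in each term. Thus $p$ has a plateau of height $m$
and length $\ln(1/\omega\xi) \to \infty$. If $\lambda_0 > m$, then $I \to \infty$, and
$\Gamma \to 0$ by~(\ref{eq:twosided}). Here and below, limits are uniform in the window.

Let now $\lambda_0 \le m$. We fix a large number $Z$ and consider $\xi/Z \le z \le Z/\omega$. On this
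interval we compare~(\ref{eq:rad}) with the model that has $\lambda = \lambda_0$ and
\begin{equation}
p = m - \xi/z\quad\text{for } z < \sqrt{\xi/\omega}\,,\qquad
p = m + \omega z\quad\text{for } z > \sqrt{\xi/\omega}\,.
\end{equation}
The difference of the coefficients has the $y$-integral $\mathrm{O}(L^{-4})$. Both halves of the
model take the form
\begin{equation}\label{eq:step}
\zeta\frac{dR_\pm}{d\zeta} = \pm i(m+\sigma\zeta)R_\pm + \lambda_0R_\mp\,.
\end{equation}
The outer half has $\zeta = \omega z$ and $\sigma = 1$. The inner half has $\zeta = \xi/z$ and
$\sigma = -1$, after the replacement $R_\pm \to \pm R_\mp$.

The point $\zeta = 0$ is a regular singular point of~(\ref{eq:step}), with a fundamental matrix
$[1+\mathrm{O}(\zeta)]\,\zeta^{\mathsf{B}}$, where
\begin{equation}
\mathsf{B} = \begin{pmatrix} im & \lambda_0\\ \lambda_0 & -im\end{pmatrix},\qquad
\mathsf{B}^2 = -\delta^2\,,\qquad \delta = (m^2-\lambda_0^2)^{1/2}\,.
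\end{equation}
The two halves meet at $\zeta = \mathrm{O}(L^{-4})$, and all transfer matrices of the model are
$\mathrm{O}(L)$. By Duhamel's formula, the true transfer matrix across the interval is
\begin{equation}\label{eq:factor}
\mathsf{G}_+\,e^{\mathsf{B}\ln(1/\omega\xi)}\,\mathsf{G}_- + \mathrm{O}(L^{-2})\,,
\end{equation}
where $\mathsf{G}_\pm \in SU(1,1)$ depend only on $Z$, $j$ and $m$. By~(\ref{eq:tail}), the two
remaining tails are diagonal phases up to $\mathrm{O}(1/Z)$.

If $\lambda_0 = m$, then $\mathsf{B}$ is nilpotent and non-zero. The norm of~(\ref{eq:factor})
diverges, and again $\Gamma \to 0$.

If $\lambda_0 < m$, then~(\ref{eq:factor}) describes a wave of wave number $\delta$ between two
partially reflecting steps. We let $Z \to \infty$ after $L \to \infty$ and denote the transmission
probabilities of the steps by $t_\sigma$. The result is
\begin{equation}\label{eq:fp}
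\Gamma = \frac{t_+t_-}{\big|1-\sqrt{(1-t_+)(1-t_-)}\;e^{i\phi}\big|^2} + \mathrm{o}(1)\,,\qquad
\phi = 2\delta\ln(M|\tilde\omega|) + \text{const}\,.
\end{equation}
Oscillations of this kind near the superradiant threshold were found for bosons by
Starobinsky~\cite{Starobinsky}.

To find $t_\sigma$, we take the solution of~(\ref{eq:step}) which is a single wave at
$\zeta \to 0$:
\begin{equation}
R_\pm = k_\pm\,\zeta^{i\delta}e^{\pm i\sigma\zeta}\,
{}_1F_1(i\delta\mp im;\,1+2i\delta;\,\mp2i\sigma\zeta)\,,\qquad
k_+ = 1\,,\quad k_- = \frac{i(\delta-m)}{\lambda_0}\,.
\end{equation}
Its conserved flux is $|R_+|^2-|R_-|^2 = 2\delta/(m+\delta)$. The large-argument form of
${}_1F_1$ gives
\begin{equation}
|R_+(\infty)|^2 = \frac{2\delta}{m+\delta}\,\frac{\sinh\pi(m+\delta)}{\sinh2\pi\delta}\,
e^{\sigma\pi(\delta-m)}\,.
\end{equation}
The ratio of the two is
\begin{equation}
t_\sigma = e^{\sigma\pi(m-\delta)}\,\frac{\sinh2\pi\delta}{\sinh\pi(m+\delta)}\,,
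\end{equation}
where $t_-$ is the known probability of fermion pair creation in an $AdS_2$ throat~\cite{AdS2}.
The mean of~(\ref{eq:fp}) over $\phi$ is
\begin{equation}\label{eq:mean}
\Big(\frac1{t_+}+\frac1{t_-}-1\Big)^{-1} = \frac{\sinh2\pi\delta}{\sinh2\pi m}\,.
\end{equation}

In the window, $n(\tilde\omega) \to 1$ and the weight in~(\ref{eq:mass}) becomes
$d\omega/\tilde\omega$. The window has the length $L\,[1+\mathrm{o}(1)]$ in $\ln|\tilde\omega|$, so
$\Gamma$ may be replaced by its mean. We arrive at
\begin{equation}\label{eq:log}
m_\gamma^2(\theta) = \frac{e^2}{2\pi M^2}\,\big[C(\theta)+\mathrm{o}(1)\big]\,\ln\frac{1}{MT_H}
\qquad (a\to M)\,,
\end{equation}
uniformly in $\theta$, with
\begin{equation}\label{eq:C}
C(\theta) = \sum_{\lambda_{jm}<m}
\frac{\sinh\big(2\pi\sqrt{m^2-\lambda_{jm}^2}\,\big)}{\sinh2\pi m}\,\big(Y_+^2+Y_-^2\big)\,.
\end{equation}
Here $\lambda_{jm}$ and $Y_\pm$ are evaluated at $a\omega = m/2$.

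It remains to show that the sum is not empty. For $j = m$, the eigenvalue $\lambda^2$ is the
minimum of $\int d\theta\,(Wu-\partial_\theta u)^2/\int d\theta\,u^2$. The trial function
$u = \sin^m\theta\,\cos(\theta/2)$ has
$Wu-\partial_\theta u = [(m+\frac12)\tan(\theta/2) - a\omega\sin\theta]\,u$ and gives
\begin{equation}\label{eq:var}
\lambda_0^2 \le \Big(m+\frac12\Big)^2 - \frac{2m+1}{2m+2}\Big(\frac34m^2+\frac12m\Big)\,.
\end{equation}
For $m \ge \frac32$ this implies $m^2-\lambda_0^2 \ge \frac35m(m-1)-\frac14 \ge \frac15$. All modes
with $j = m \ge \frac32$ thus occur in~(\ref{eq:C}), and $C(\theta) > 0$ for $0 < \theta < \pi$.

\subsection{Polar regions}

Only $|m| = \frac12$ contributes at the poles. These modes have $\lambda_0 \ge \frac34$
by~(\ref{eq:lambda}), so $C$ vanishes there and a separate argument is needed. We again use units
of $e^2/M^2$.

The negative part of~(\ref{eq:mass}) comes from $\tilde\omega > 0$. The eigenspinors with
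$|m| \ge \frac32$ vanish at the poles. By the gradient bound and~(\ref{eq:uniform}), these modes
contribute no less than $-c_1\sin^2\theta$. The modes with $m = -\frac12$ have
$\tilde\omega \ge \Omega_H/2$ and are exponentially suppressed as $\kappa \to 0$. For $m = \frac12$
and fixed $\tilde\omega/\kappa$, the function $p$ is close to $\frac12 < \lambda_0$ on a range of $y$
whose length diverges. Then $\Gamma \to 0$ by~(\ref{eq:twosided}), and these modes contribute
$\mathrm{o}(1)$ by dominated convergence.

Of the positive part we keep only the mode $j = m = \frac12$ with
$\frac1{16} \le M\omega \le \frac18$. There $M\tilde\omega$ stays negative and away from zero as
$a \to M$. The condition $|p| \le 2\lambda$ then confines $r/M$ to a fixed compact subset of
$(1,\infty)$. Hence $l_{2\lambda}$ is bounded, and $\Gamma$ is bounded from below
by~(\ref{eq:twosided}). Since $Y_+^2+Y_-^2$ has no zeros for this mode, we obtain
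\begin{equation}
M^2m_\gamma^2(\theta)/e^2 \ge c_2 - c_1\sin^2\theta - \mathrm{o}(1)\,.
\end{equation}
For $a$ close to $M$ this is positive on two fixed polar caps. Outside the caps $C(\theta)$ is
bounded away from zero, and~(\ref{eq:log}) applies.

We have thus shown that there are numbers $0 < \alpha_1 \le \alpha_2 < 1$ such that, at every
latitude,
\begin{equation}\label{eq:sign}
m_\gamma^2 < 0\quad\text{for } a/M < \alpha_1\,,\qquad\quad
m_\gamma^2 > 0\quad\text{for } \alpha_2 < a/M < 1\,.
\end{equation}
This reversal of the sign, together with the growth law~(\ref{eq:log}), is our main result.

\section{Physical consequences}

Consider a narrow-band packet of helicity $h$ with the carrier wave $e^{-i\varpi U}$. Its wave
vector on the horizon is $E\,\partial_v$, where $E = \varpi/(\kappa V)$ measures its local energy.
The current~(\ref{eq:proca}) adds the term $(m_\gamma^2+ihg)\mathcal{A}$ to the right-hand side of
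the transport equation $2i\varpi\,\partial_V\mathcal{A} = 0$. To first order in $e^2$ and $1/E$, and
for $V \gg V_0$, evaporation therefore multiplies the amplitude by
\begin{equation}\label{eq:factor-amp}
1 + \frac{(hg-im_\gamma^2)\,V}{2\varpi} = 1 + \frac{hg-im_\gamma^2}{2\kappa E}\,.
\end{equation}

The imaginary part displaces the packet by $\Delta U = m_\gamma^2V/(2\varpi^2)$, that is, by
$m_\gamma^2/(2\kappa E)$ reduced wavelengths. A negative mass-squared gives the outward drift
discussed in~\cite{Emelyanov}. The factor $1/\kappa$ is the time the photon spends on the horizon
before it is red-shifted. One might therefore expect a nearly extremal hole to be the best place
for an escape. Equation~(\ref{eq:sign}) shows the opposite, because the drift is inward there. An
outward drift requires $a \le \alpha_2M$, where $M\kappa$ is bounded from below.
With~(\ref{eq:lower}), this gives
\begin{equation}
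-\varpi\,\Delta U \le c_3\,\frac{e^2}{ME}
\end{equation}
for all spins and latitudes. The outward drift of a photon with $ME \gg 1$ is thus a small
fraction of its wavelength. It carries no signal across the horizon: $\delta J$ is built from the
retarded Dirac propagator and vanishes outside the causal future of the pulse, in accordance with
microcausality in curved space~\cite{Micro}.

The real part of~(\ref{eq:factor-amp}) amplifies one helicity and damps the other. An unpolarised
beam acquires from it the degree of circular polarisation $g/(\kappa E)$. The function $g(\theta)$
is odd under $\theta \to \pi-\theta$. It has the same origin as the asymmetric emission of
neutrinos by a rotating hole~\cite{Vilenkin}. We now show that it does not vanish near
extremality.

Equation~(\ref{eq:ang}) gives $\partial_\theta(u_+u_-) = \lambda(u_+^2-u_-^2)$ and
$\partial_\theta(u_+^2-u_-^2) = 2W(u_+^2+u_-^2) - 4\lambda u_+u_-$. We multiply the first identity
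by $\cos\theta$ and the second by $\sin\theta$, integrate by parts and eliminate $u_+u_-$. This
yields
\begin{equation}\label{eq:dipole}
(4\lambda^2-1)\int\! do\,\cos\theta\,\big(Y_+^2-Y_-^2\big) =
2\int\! do\,\big(m-a\omega\sin^2\theta\big)\big(Y_+^2+Y_-^2\big)\,.
\end{equation}
If $0 < a\omega < m$, then $\lambda > \frac12$ by~(\ref{eq:lambda}), and the integral on the left is
positive. All other modes have $\tilde\omega \ge \Omega_H/2$, and their contribution
to~(\ref{eq:gain}) vanishes as $\kappa \to 0$ by~(\ref{eq:uniform}). It thus suffices to keep
$j = m = \frac32$ with $-2\kappa \le \tilde\omega \le -\kappa$. Here $\lambda \to \lambda_0 < 1.44$
by~(\ref{eq:var}), while
\begin{equation}
p \ge 2M\omega\tanh(y/2) - 2/\sinh y\,,\qquad 2M\omega \to \tfrac32\,.
\end{equation}
For $P = 1.45$ the length $l_P$ therefore stays bounded, and $\Gamma$ stays bounded from below
by~(\ref{eq:twosided}). We conclude that
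\begin{equation}
\int\! do\;g(\theta)\cos\theta \le -c_4\,\frac{e^2}{M^2}
\end{equation}
for all $a$ sufficiently close to $M$. In this averaged sense, photons whose spin is aligned with
that of the hole are damped, and those of opposite spin are amplified.

\section{Conclusions}

We have obtained the evaporation-induced one-loop mass-squared of a high-energy photon on the
horizon of any sub-extremal Kerr black hole. Its negative sign turns out to be a feature of slow
rotation. For rapid rotation it is positive at every latitude. Off the axis it grows
logarithmically as $T_H \to 0$, and then it also dominates the state-independent curvature term.
Near extremality the horizon distinguishes, in addition, between the two helicities of light.

We have not determined $\alpha_1$ and $\alpha_2$ in~(\ref{eq:sign}), nor shown that the sign changes
only once. Both questions can be addressed by evaluating~(\ref{eq:mass}) numerically. The
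logarithm should be expected to dominate only very close to extremality, since the weights
in~(\ref{eq:C}) are small: for $j = m = \frac32$, Eqs.~(\ref{eq:lambda}) and~(\ref{eq:var}) place
the weight between $10^{-3}$ and $2\times10^{-2}$. Finally, the electron mass enters the separated
Dirac equation only through $m_er$ and $m_ea$. We therefore expect our results to persist for
$m_eM \ll 1$ even when $T_H < m_e$, but we have derived them for $m_e = 0$ only.

\end{document}
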